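\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Prediction from a single initial state]{Data-driven prediction in
quantum mechanics\\ from a single initial state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caro and Ruiz proved that a time-dependent potential in $\R^n$, $n\ge2$, with
super-exponential decay is determined by the final states of all the initial
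states of the Schr\"odinger equation. We show that the final state of one
explicit initial state determines every short-range time-dependent potential
that is continuous almost everywhere, and we give a reconstruction formula.
A generic initial state has the same property, and it also determines the
potentials in any prescribed separable family of measurable short-range
potentials. The two final states need not coincide: it is enough that their
difference belongs to $\la x\ra^{-\gamma}L^2$ for some $\gamma>1$, and this
range is optimal. Finally, we prove that no single initial state determines
all bounded measurable potentials, even among those that are small and
compactly supported.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle subject to an electric potential $V=V(t,x)$ during the time
interval $[0,T]$ has a wavefunction $u$ that solves
\begin{equation}\label{pb:IVP}
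\left\{\begin{aligned}
& i\partial_t u=-\Delta u+Vu && \text{in } \Sigma=(0,T)\times\R^n,\\
& u(0)=f && \text{in } \R^n .
\end{aligned}\right.
\end{equation}
For a complex-valued $V\in L^\infty(\Sigma)$ and $f\in L^2(\R^n)$, this problem
has a unique solution $u\in C([0,T];L^2(\R^n))$, and we write $u(t)=\U_tf$.
When there are two potentials $V_1$ and $V_2$, we write $\U^1_t$ and $\U^2_t$.
Throughout the article $n\ge2$.

Caro and Ruiz \cite{CR} proposed to predict the evolution of all states,
without knowing $V$, from a set of data
\[
\mathcal D=\{(f_1,\U_Tf_1),\dots,(f_N,\U_Tf_N)\}.
\]
They studied the idealized situation in which the whole
\emph{initial-to-final-state map} $\U_T$ is available. Their main theorem says
that $\U^1_T=\U^2_T$ implies $V_1=V_2$, provided that
$e^{\rho|x|}V_j\in L^2(\Sigma)\cap L^\infty(\Sigma)$ for all $\rho>0$.

In this article we consider the opposite situation, $N=1$. At first sight there
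is too little information, since $V$ depends on $n+1$ variables and $\U_Tf$ on
$n$. In fact, regular initial states never work. If $u_0=e^{it\Delta}f$ is
continuous and has no zeros in an open subset of $\Sigma$, and $w\ne0$ is a
small test function supported there, then the continuous potential
$(i\partial_t+\Delta)w/(u_0+w)$ gives the same final state as the zero
potential. We will see that most states in $L^2(\R^n)$ behave differently.

\begin{definition}
For $V\in L^\infty(\Sigma)$ and $r\in\R$, let $h_V(r)$ be the essential
supremum of $|V|$ on $\{(t,x)\in\Sigma:|x|\ge r\}$. We say that $V$ has
\emph{short range}, and write $V\in\V$, if
\[
\|V\|_\V=\|V\|_{L^\infty(\Sigma)}+\int_0^\infty h_V(r)\,\dd r<\infty .
\]
We say that $V$ is \emph{a.e.\ continuous} if it has a bounded representative
that is continuous at almost every point of $\Sigma$.
\end{definition}

For example, $V\in\V$ if $|V(t,x)|\le C\la x\ra^{-1-\varepsilon}$ with
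$\varepsilon>0$, where $\la x\ra=(1+|x|^2)^{1/2}$. Continuous potentials are
a.e.\ continuous, and so are piecewise continuous ones, such as wells and
barriers that move or are switched on and off. Instead of the equality
$\U^1_Tf=\U^2_Tf$, we will only assume that
\begin{equation}\label{cond:H}
\la x\ra^\gamma\,(\U^1_Tf-\U^2_Tf)\in L^2(\R^n)\quad\text{for some }\gamma>1 .
\end{equation}

\begin{main-theorem}\label{th:one}
There is a state $f_\circ\in L^2(\R^n)$, given by \eqref{def:f} and depending
only on $n$ and $T$, with the following property. If $V_1,V_2\in\V$ and
$V_1-V_2$ is a.e.\ continuous, then
\[
\U^1_Tf_\circ=\U^2_Tf_\circ\ \Rightarrow\ V_1=V_2 .
\]
The same conclusion holds if \eqref{cond:H} is satisfied with $f=f_\circ$.
\end{main-theorem}

No size, modulus of continuity or rate of decay is fixed in advance. An a.e.\
continuous $V\in\V$ is computed from $\U_Tf_\circ$ by formulas
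\eqref{id:reconstruction} and \eqref{id:inversion}. Thus, one point of the
graph of $\U_T$ yields $\U_tf$ for all $t$ and all $f$.

The second theorem shows that $f_\circ$ is typical, and it allows potentials
that are only measurable.

\begin{main-theorem}\label{th:generic}
Let $\mathcal F$ be a separable subset of $(\V,\|\cdot\|_\V)$. There is a dense
$G_\delta$ set $\mathcal R\subset L^2(\R^n)$ with the following property.
Consider $V_1,V_2\in\V$ such that $V_1-V_2$ belongs to $\mathcal F$ or is a.e.\
continuous. If \eqref{cond:H} holds for one $f\in\mathcal R$, then $V_1=V_2$.
\end{main-theorem}

Taking $\mathcal F=\{V_1-V_2\}$, we see that two arbitrary potentials in $\V$
are equal as soon as \eqref{cond:H} holds for a non-meagre set of initial
states. This contains the theorem of \cite{CR}. It also answers a question
raised there, namely whether $\U_T^1=\U_T^2$ can be relaxed to a condition on
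$\U_T^1-\U_T^2$ resembling Hardy's uncertainty principle. In our version the
difference of the two solutions vanishes at time $0$ and decays at time $T$,
and polynomial decay suffices. The range $\gamma>1$ is optimal: if
$V_1\in C_c^\infty(\Sigma)$ and $V_2=0$, then
$\la x\ra(\U^1_T-\U^2_T)f\in L^2(\R^n)$ for every $f\in L^2(\R^n)$
(Proposition~\ref{prop:sharp}).

One would like a single state to determine all of $\V$, or at least all the
potentials considered in \cite{CR}. Our last theorem shows that there is no
such state. Consequently, neither the continuity in Theorem~\ref{th:one} nor
the separability in Theorem~\ref{th:generic} can be dropped.

\begin{main-theorem}\label{th:no}
For every $f\in L^2(\R^n)$ and $\varepsilon>0$, there exist $V_1\neq V_2$ with
compact support in $\Sigma$ such that
$\|V_j\|_{L^\infty(\Sigma)}\le\varepsilon$ and $\U^1_Tf=\U^2_Tf$.
\end{main-theorem}

Let us outline the proofs. The state $f_\circ$ is a series $\sum a_jg_j$ of
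Gaussian packets. The $j$th packet crosses the potential with speed
$2\lambda_j$ and width $\delta_j$. It leaves in the final state a signal of
size $a_j/\lambda_j$, proportional to the integral of $V$ along a line at a
fixed time. The later packets do not disturb this signal because their
amplitudes are much smaller. The difficulty comes from the earlier packets.
They are much larger, and a rough potential can scatter them into the frequency
$\lambda_j$, so oscillation gives no usable rate. We use concentration instead.
By local smoothing, the wave generated by the earlier packets has norm
$O(\rho^{1/2})$ on balls of radius $\rho$, for any short-range potential. A
sufficiently narrow packet therefore dominates this wave along its own path.

For Theorem~\ref{th:no} we need a compactly supported $W$ such that
$(i\partial_t+\Delta)W/(u+W)$ is bounded, although the solution $u$ may be
arbitrarily small somewhere in every open set. We remove the source
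$(i\partial_t+\Delta)W$ from the set where $u+W$ is small, using a rough
cut-off whose time frequencies are, up to a smooth error, non-negative. The
operator $i\partial_t+\Delta$ is elliptic at these frequencies, which makes an
iteration possible.

The subsequent work on this inverse problem uses the whole map $\U_T$. For
time-dependent potentials, \cite{CR2} admits local singularities and \cite{CZ}
proves logarithmic stability, in both cases under super-exponential decay. For
time-independent potentials, \cite{CCPZ} proves uniqueness for integrable
potentials in $\V$, and \cite{CCPZ2} treats critical singularities.

Several of our tools are borrowed. Recovering line integrals from fast
particles is the method of Enss and Weder \cite{EW}; see \cite{W,J} for
time-dependent potentials. Encoding countably many experiments in one source
goes back at least to \cite{HLO}. The closest precedent is the work of
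Feizmohammadi and Kian \cite{FK}, who recover a time-dependent coefficient of
the wave equation from one source made of increasingly thin wave packets. The
cut-off in the proof of Theorem~\ref{th:no} is a quantitative version of the
outer functions of Carleson \cite{C}, used as in Khrushchev's theorem on smooth
Cauchy transforms \cite{K} and its constructive proof by Limani and Malman
\cite{LM}.

Some questions remain. The potentials in Theorem~\ref{th:no} are
complex-valued, as is allowed in \cite{CR}, and we do not know if they can be
chosen real. Nor do we know whether a finite number $N\ge2$ of states can
determine all of $\V$. We do not treat unbounded potentials or stability.

\subsection{Contents}
Section~\ref{sec:packets} introduces the packets. In Section~\ref{sec:final} we
isolate the signal of one packet in the final state. Theorems~\ref{th:one} and
\ref{th:generic} are proved in Section~\ref{sec:uniqueness}, and
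Theorem~\ref{th:no} in Section~\ref{sec:non-uniqueness}. We write $A\lesssim B$
for $A\le CB$. The norm and the inner product of $L^2(\R^n)$ are denoted by
$\|\cdot\|$ and $\la\cdot,\cdot\ra$.

\section{Fast and narrow wave packets}\label{sec:packets}

A free wave of width $\delta$ keeps its shape for a time of order $\delta^2$.
If its speed is much larger than $\delta^{-2}$, it crosses the potential before
it spreads. This motivates the following choice of parameters.

\begin{definition}
A \emph{probe} is a point
$p=(t_0,y,\omega,a)\in\Sigma\times\Sph^{n-1}\times(0,1/2]$. We call $(t_0,y)$
its \emph{centre} and $a$ its \emph{amplitude}. We associate to it the numbers
$\delta=e^{-1/a}<1/4$ and $\lambda=\delta^{-4}$, and the functions
\[
G_p(t)=e^{i(t-t_0)\Delta}\Big[e^{i\lambda\omega\cdot x}\,\delta^{-n/2}
\phi\Big(\frac{x-y}{\delta}\Big)\Big],\qquad g_p=G_p(0),
\]
where $\phi(x)=\pi^{-n/4}e^{-|x|^2/2}$.
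\end{definition}

We have $\|G_p(t)\|=1$. The explicit evolution of a Gaussian gives
$|G_p(t,x)|=\sigma^{-n/2}\phi(z)$, where
\begin{equation}\label{def:variables}
s=2\lambda(t-t_0),\qquad \sigma=(\delta^2+\delta^6s^2)^{1/2},\qquad
z=\frac{x-y-s\omega}{\sigma}.
\end{equation}
Set $\|f\|_\HH=\|f\|_{H^1(\R^n)}+\|xf\|$. From the identity
\begin{equation}\label{id:commutation}
x\,e^{it\Delta}=e^{it\Delta}(x-2it\nabla)
\end{equation}
we obtain, with a constant depending only on $n$ and $T$,
\begin{equation}\label{in:gH}
\|g_p\|_\HH\lesssim\lambda+|y| .
\end{equation}

\subsection{The interaction with the potential}
Fix a compact set $K\subset\Sigma$, and $R\ge1$ such that $|y|\le R$ for all
$(t_0,y)\in K$.

\begin{lemma}\label{lem:interaction}
Let $p$ be a probe with centre in $K$. Then
\begin{equation}\label{in:tail}
\|\la z\ra G_p(t)\|_{L^2(\{|x|<|s|/2-R\})}\lesssim\la s\ra^{-3/2}
\qquad\forall t\in[0,T].
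\end{equation}
If $V\in\V$, then for almost every $t\in(0,T)$
\begin{equation}\label{in:majorant}
\|V(t)\la z\ra G_p(t)\|\lesssim
h_V(|s|/2-R)+\|V\|_{L^\infty}\la s\ra^{-3/2},
\end{equation}
and consequently
\begin{equation}\label{in:interaction}
2\lambda\int_0^T\|V(t)\la z\ra G_p(t)\|\,\dd t\lesssim\|V\|_\V .
\end{equation}
The constants depend only on $n$, $T$ and $R$.
\end{lemma}

\begin{proof}
The norm $\|\la z\ra G_p(t)\|$ is a constant, so in \eqref{in:tail} we may
assume that $|s|\ge1$. If $|x|<|s|/2-R$, then $|z|>|s|/(2\sigma)$. Hence the
left-hand side of \eqref{in:tail} is at most a constant times
\[
\sigma^2/s^2\le s^{-2}+\lambda^{-3/2}\lesssim|s|^{-3/2},
\]
where we have used $|s|\le2\lambda T$. Splitting $\R^n$ at $|x|=|s|/2-R$ gives
\eqref{in:majorant}. Integrating it, with $2\lambda\,\dd t=\dd s$, gives
\eqref{in:interaction}.
\end{proof}

\subsection{The X-ray transform}
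For $V\in\V$, extended by zero outside $\Sigma$, define
\[
X_p(V)=2\lambda\int_\Sigma V|G_p|^2,\qquad
XV(t,y,\omega)=\int_\R V(t,y+s\omega)\,\dd s .
\]
By \eqref{in:interaction}, for probes with centre in $K$,
\begin{equation}\label{in:Xp}
|X_p(V)|\lesssim\|V\|_\V .
\end{equation}

\begin{lemma}\label{lem:xray}
Consider $V\in\V$.
\begin{itemize}
\item[(a)] Let $p_j=(t_j,y_j,\omega_j,a_j)$ be probes such that $a_j\to0$ and
$(t_j,y_j,\omega_j)\to(t,y,\omega)\in\Sigma\times\Sph^{n-1}$. If a bounded
representative of $V$ is continuous at $(t,y+s\omega)$ for almost every $s$,
then $X_{p_j}(V)\to XV(t,y,\omega)$ for this representative.
\item[(b)] For every $\omega\in\Sph^{n-1}$ and $\psi\in C^\infty_c(\Sigma)$,
\[
\lim_{a\to0}\int_\Sigma\psi(t,y)\,X_{(t,y,\omega,a)}(V)\,\dd(t,y)
=\int_\Sigma\psi(t,y)\,XV(t,y,\omega)\,\dd(t,y).
\]
\item[(c)] If $XV=0$ almost everywhere in $\Sigma\times\Sph^{n-1}$, then $V=0$.
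\end{itemize}
\end{lemma}

\begin{proof}
In the variables \eqref{def:variables} we have $X_p(V)=\int_\R q_p(s)\,\dd s$,
with
\[
q_p(s)=\int_{\R^n}V\Big(t_0+\frac{s}{2\lambda},\,y+s\omega+\sigma z\Big)
\phi(z)^2\,\dd z .
\]
By \eqref{in:majorant}, the functions $q_p$ have a common integrable majorant
as long as the centres stay in a compact subset of $\Sigma$. It is therefore
enough to pass to the limit for fixed $s$, and then $s/\lambda\to0$ and
$\sigma\to0$. In case (a), bounded convergence gives
$q_{p_j}(s)\to V(t,y+s\omega)$ for almost every $s$. In case (b), the integral
of $\psi\,q_p(s)$ over the centres equals
\[
\int_{\R^n}\int_\Sigma V(t,x)\,
\psi\Big(t-\frac{s}{2\lambda},\,x-s\omega-\sigma z\Big)\,\dd(t,x)\,
\phi(z)^2\,\dd z,
\]
which tends to $\int_\Sigma V(t,y+s\omega)\psi(t,y)\,\dd(t,y)$.

To prove (c), fix $t$ such that $|V(t,x)|\le h_V(|x|)$ for almost every $x$;
almost every $t$ has this property. In polar coordinates,
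\[
\int_{\Sph^{n-1}}XV(t,y,\omega)\,\dd\omega
=2\int_{\R^n}\frac{V(t,x)}{|x-y|^{n-1}}\,\dd x .
\]
These integrals are bounded in $y$ even when $V$ is replaced by $|V|$, because
$\int_\R h_V(|y+s\omega|)\,\dd s\le2\|V\|_\V$. Since $n\ge2$, the function
$|x|^{1-n}$ is a multiple of the kernel of $(-\Delta)^{-1/2}$. Hence, by
Fubini's theorem, there is $c_n>0$ such that
\begin{equation}\label{id:inversion}
\int_{\R^n}V(t,x)\psi(x)\,\dd x=c_n\int_{\R^n}\int_{\Sph^{n-1}}
XV(t,y,\omega)\,(-\Delta)^{1/2}\psi(y)\,\dd\omega\,\dd y
\end{equation}
whenever $\widehat\psi\in C_c^\infty(\R^n\setminus\{0\})$. This determines
$V(t)$ up to a polynomial, and the decay of $V(t)$ removes that ambiguity.
\end{proof}

\section{The final state of a single initial state}\label{sec:final}

\subsection{An integral identity and the signal of one packet}
For $V\in\V$, $f\in L^2(\R^n)$ and a probe $p$, consider the number
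\[
M^V_p(f)=2i\lambda\,\big\la\U_Tf-e^{iT\Delta}f,\,G_p(T)\big\ra ,
\]
which is computed from the pair $(f,\U_Tf)$ and is linear in $f$. The solution
of \eqref{pb:IVP} satisfies $\|u(t)\|\le e^{T\|V\|_{L^\infty}}\|f\|$ and
\begin{equation}\label{id:Duhamel}
u(t)=e^{it\Delta}f-i\int_0^te^{i(t-r)\Delta}(Vu)(r)\,\dd r .
\end{equation}
Pairing \eqref{id:Duhamel} at $t=T$ with $G_p(T)$, we get
\begin{equation}\label{id:integral}
M_p^V(f)=2\lambda\int_\Sigma Vu\,\overline{G_p}.
\end{equation}

\begin{definition}
Given a probe $p$ of amplitude $a$, let $\OO_p$ be the open subset of
$L^2(\R^n)$ formed by the states
\[
f=f'+a\,g_p+f''\qquad\text{with}\quad\|f'\|_\HH\le\delta^{-1/8},
\quad\|f''\|<a^2 .
\]
\end{definition}

\begin{proposition}\label{prop:signal}
Consider $V\in\V$, and let $p$ be a probe with centre in $K$ and
$\delta\le1/R$. Then
\[
\big|a^{-1}M_p^V(f)-X_p(V)\big|\lesssim a\qquad\forall f\in\OO_p ,
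\]
with a constant that depends only on $n$, $T$, $R$ and $\|V\|_\V$.
\end{proposition}

The proof relies on the next lemma, which we prove in the following subsection.

\begin{lemma}\label{lem:spread}
Let $u$ solve \eqref{pb:IVP} with $V\in\V$. For all $t\in[0,T]$, $x_0\in\R^n$
and $\rho>0$,
\[
\|u(t)\|_{L^2(\{|x-x_0|\le\rho\})}\lesssim\rho^{1/2}\|f\|_\HH,\qquad
\|u(t)\|_{L^2(\{|x|\ge\rho\})}\lesssim\rho^{-1/3}\|f\|_\HH .
\]
The constants depend only on $n$, $T$ and $\|V\|_\V$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:signal}]
We treat the three parts of $f$ separately. First, \eqref{id:integral} and
\eqref{in:interaction} give
\[
|M^V_p(f'')|\lesssim\|f''\|<a^2 .
\]

Next, $v(t)=\U_tg_p-G_p(t)$ solves $(i\partial_t+\Delta-V)v=VG_p$ with
$v(0)=0$. By Gr\"onwall's inequality and \eqref{in:interaction}, we have
$\sup_t\|v(t)\|\lesssim\lambda^{-1}$. Using \eqref{in:interaction} once more,
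\[
|M_p^V(g_p)-X_p(V)|=2\lambda\Big|\int_\Sigma Vv\,\overline{G_p}\Big|
\lesssim\lambda^{-1}.
\]

Finally, let $u(t)=\U_tf'$, and let $B(t)$ be the ball
$\{x:|z|\le\delta^{-1/4}\}$. Its centre is $y+s\omega$ and its radius is at
most $\delta^{3/4}+\delta^{11/4}|s|$. If $|s|\le\delta^{-2}$, this radius is at
most $2\delta^{3/4}$. If $|s|>\delta^{-2}$, it is at most
$2\delta^{11/4}|s|\le|s|/2$, and then $|x|\ge\delta^{-2}/2-R\ge\delta^{-1}$ on
$B(t)$. In both cases Lemma~\ref{lem:spread} yields
\[
\|u(t)\|_{L^2(B(t))}\lesssim\delta^{1/4}\|f'\|_\HH .
\]
Outside $B(t)$ we have $|G_p|\le\delta^{1/4}\la z\ra|G_p|$. Therefore
\[
\int_{\R^n}|Vu\,G_p|(t,x)\,\dd x\lesssim
\delta^{1/4}\|f'\|_\HH\,\|V(t)\la z\ra G_p(t)\| ,
\]
and \eqref{in:interaction} gives
$|M_p^V(f')|\lesssim\delta^{1/4}\|f'\|_\HH\le\delta^{1/8}$.

The total error is thus bounded by a constant times
$a+\lambda^{-1}+\delta^{1/8}/a$. This is $O(a)$ because $\delta=e^{-1/a}$.
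\end{proof}

\subsection{Two consequences of local smoothing}
We use the local smoothing estimate of \cite{CS,S,V} in its standard weighted
form: for every $\kappa\in\R$,
\begin{equation}\label{in:smoothing}
\|\la x\ra^{-1}e^{it\Delta}f\|_{L^2((0,T);H^{\kappa+1/2})}
\lesssim\|f\|_{H^\kappa}.
\end{equation}
By duality, for every $\kappa\in\R$,
\begin{equation}\label{in:dual}
\sup_{t\in[0,T]}\Big\|\int_0^te^{i(t-r)\Delta}F(r)\,\dd r\Big\|_{H^{\kappa+1/2}}
\lesssim\|\la x\ra F\|_{L^2((0,T);H^\kappa)}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Since $h_V$ is non-increasing, $rh_V(r)\le\|V\|_\V$. Hence $\la x\ra V$ is
bounded, and $\|\la x\ra(Vu)(t)\|\lesssim\|f\|$. By \eqref{id:Duhamel} and
\eqref{in:dual} with $\kappa=0$,
\begin{equation}\label{in:half}
\|u(t)\|_{H^{1/2}}\lesssim\|f\|_\HH .
\end{equation}
The first inequality follows from the embedding of $H^{1/2}$ in $L^{2n/(n-1)}$
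and H\"older's inequality.

For the second one we may assume that $\rho\ge1$. Let $P$ be the Fourier
multiplier with symbol $\chi(\xi/\mu)$, where $\mu\ge1$ and
$\chi\in C_c^\infty(\R^n)$ equals $1$ near the origin. By
\eqref{id:commutation}, we have
$\|xe^{ir\Delta}P\psi\|\lesssim\|x\psi\|+\mu\|\psi\|$ for $|r|\le T$. Applying
this to \eqref{id:Duhamel} gives $\|xPu(t)\|\lesssim\mu\|f\|_\HH$. On the other
hand, \eqref{in:half} gives $\|u(t)-Pu(t)\|\lesssim\mu^{-1/2}\|f\|_\HH$. Thus
\[
\|u(t)\|_{L^2(\{|x|\ge\rho\})}\lesssim(\mu/\rho+\mu^{-1/2})\|f\|_\HH,
\]
and we choose $\mu=\rho^{2/3}$.
\end{proof}

The same estimates show that $\gamma=1$ cannot be admitted in \eqref{cond:H}.

\begin{proposition}\label{prop:sharp}
If $V\in C_c^\infty(\Sigma)$, then $\la x\ra(\U_Tf-e^{iT\Delta}f)\in L^2(\R^n)$
for every $f\in L^2(\R^n)$.
\end{proposition}

\begin{proof}
By \eqref{id:Duhamel}, \eqref{in:smoothing} and \eqref{in:dual} with
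$\kappa=0$, the compactly supported function $F=Vu$ belongs to
$L^2((0,T);H^{1/2})$. By \eqref{id:commutation},
\[
x(\U_Tf-e^{iT\Delta}f)
=-i\int_0^Te^{i(T-r)\Delta}\big[xF(r)-2i(T-r)\nabla F(r)\big]\,\dd r .
\]
The right-hand side is in $L^2(\R^n)$ by \eqref{in:dual} with $\kappa=-1/2$.
\end{proof}

\section{Proof of uniqueness}\label{sec:uniqueness}

Both uniqueness theorems follow from the next lemma.

\begin{lemma}\label{lem:vanishing}
Assume that $V_1,V_2\in\V$ and $f$ satisfy \eqref{cond:H}. Let $p_j$ be probes
whose centres lie in a compact subset of $\Sigma$ and whose amplitudes $a_j$
tend to $0$. If $f\in\OO_{p_j}$ for all $j$, then $X_{p_j}(V_1-V_2)\to0$.
\end{lemma}

\begin{proof}
We may assume that $\gamma\le3/2$. At time $T$, the variable $s$ of the probe
$p_j$ is comparable to $\lambda_j=e^{4/a_j}$. Hence \eqref{in:tail} gives
$\|\la x\ra^{-\gamma}G_{p_j}(T)\|\lesssim\lambda_j^{-\gamma}$, and so
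\[
a_j^{-1}\big|M^{V_1}_{p_j}(f)-M^{V_2}_{p_j}(f)\big|\lesssim
a_j^{-1}\lambda_j^{1-\gamma}\,\|\la x\ra^\gamma(\U_T^1f-\U_T^2f)\|\to0 .
\]
It remains to apply Proposition~\ref{prop:signal} to $V_1$ and to $V_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Fix a dense sequence $(t_j,y_j,\omega_j)_{j\ge1}$ in $\Sigma\times\Sph^{n-1}$
with $|y_j|\le j$, and define
\begin{equation}\label{def:f}
a_j=2^{-3^j},\qquad p_j=(t_j,y_j,\omega_j,a_j),\qquad
f_\circ=\sum_{j\ge1}a_j\,g_{p_j}.
\end{equation}
Since $a_{j+1}=a_j^3$, we have $\sum_{k>j}a_k\le2a_j^3<a_j^2$. Moreover, by
\eqref{in:gH},
\[
\Big\|\sum_{k<j}a_kg_{p_k}\Big\|_\HH\lesssim\exp(4a_{j-1}^{-1})+j,
\qquad\text{while}\qquad\delta_j^{-1/8}=\exp(a_{j-1}^{-3}/8).
\]
Thus $f_\circ\in\OO_{p_j}$ for all large $j$.

Let $V=V_1-V_2$ be a.e.\ continuous. By Fubini's theorem, for almost every
$(t,y,\omega)$ the function $V$ is continuous at $(t,y+s\omega)$ for almost
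every $s$. Given such a point, choose a subsequence of $(t_j,y_j,\omega_j)$
that converges to it. Along this subsequence $X_{p_j}(V)$ tends to
$XV(t,y,\omega)$ by Lemma~\ref{lem:xray}(a), and to $0$ by
Lemma~\ref{lem:vanishing}. Hence $V=0$ by Lemma~\ref{lem:xray}(c).
\end{proof}

For any a.e.\ continuous $V\in\V$, Proposition~\ref{prop:signal} and
Lemma~\ref{lem:xray}(a) give, for almost every $(t,y,\omega)$ and along the
same subsequences,
\begin{equation}\label{id:reconstruction}
XV(t,y,\omega)=\lim_j\frac{2i\lambda_j}{a_j}
\big\la\U_Tf_\circ-e^{iT\Delta}f_\circ,\,G_{p_j}(T)\big\ra .
\end{equation}
Together with \eqref{id:inversion}, this reconstructs $V$ from $\U_Tf_\circ$.

\begin{proof}[Proof of Theorem~\ref{th:generic}]
For a sequence of probes $P=(p_j)$ with amplitudes $a_j\to0$, set
\[
\mathcal R_P=\bigcap_{k}\bigcup_{j\ge k}\OO_{p_j}.
\]
If $f'$ is a Schwartz function, then $f'+a_jg_{p_j}$ belongs to $\OO_{p_j}$ for
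large $j$ and converges to $f'$. Hence each union is open and dense, and
$\mathcal R_P$ is a dense $G_\delta$ set by Baire's theorem. We will choose
countably many sequences $P$, and $\mathcal R$ will be the intersection of the
corresponding sets $\mathcal R_P$.

First, for each term $(t_k,y_k,\omega_k)$ of the dense sequence above, take the
sequence $(t_k,y_k,\omega_k,1/j)_{j\ge2}$. For $f\in\mathcal R$ and every $k$
there is then $a_k'\le1/k$ such that $f\in\OO_{(t_k,y_k,\omega_k,a_k')}$. The
second paragraph of the previous proof now applies to $f$, and it settles the
case in which $V_1-V_2$ is a.e.\ continuous.

Next, consider $W\in\mathcal F\setminus\{0\}$. By Lemma~\ref{lem:xray}(c),
there are $\omega$ and $\psi\in C_c^\infty(\Sigma)$ such that
$\int_\Sigma\psi\,XW(\cdot,\cdot,\omega)\neq0$. By Lemma~\ref{lem:xray}(b),
there are $c>0$ and a sequence of probes $P_W=(p_j)$, with centres in
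$\operatorname{supp}\psi$ and amplitudes tending to $0$, such that
$|X_{p_j}(W)|\ge2c$. By \eqref{in:Xp}, $W$ has an open neighbourhood
$\mathcal N_W\subset\V$ such that
\begin{equation}\label{in:lower}
|X_{p_j}(V)|\ge c\qquad\text{for all $j$ and all }V\in\mathcal N_W .
\end{equation}
Since $\mathcal F$ is separable, countably many of the sets $\mathcal N_W$
cover $\mathcal F\setminus\{0\}$. We add the corresponding sequences $P_W$ to
our list.

Suppose that $f\in\mathcal R$ satisfies \eqref{cond:H} and that
$V_1-V_2\in\mathcal F\setminus\{0\}$. Then $V_1-V_2$ lies in one of the chosen
sets $\mathcal N_W$, and $f\in\OO_{p_j}$ for infinitely many terms of $P_W$.
Lemma~\ref{lem:vanishing} contradicts \eqref{in:lower}.
\end{proof}

\section{Proof of non-uniqueness}\label{sec:non-uniqueness}

In this section the Lebesgue and Sobolev spaces are those of $\R^{1+n}$, unless
a domain is indicated. We write $\zeta=(t,x)$ and $L=i\partial_t+\Delta$; the
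symbol of $L$ is $-\tau-|\xi|^2$. We fix $\nu=n+1$ and $m=199\nu$, and set
\[
[h]=\|\tau_-^m\,\widehat h\|_{L^2},\qquad\tau_-=\max(-\tau,0).
\]
This seminorm measures regularity only at negative time frequencies.

We first state two lemmas, then we carry out the construction, and finally we
prove the lemmas. The first one provides a cut-off that vanishes where a given
function is small, and that preserves regularity at negative frequencies.

\begin{lemma}\label{lem:cutoff}
Let $Q=I\times Y\subset\R\times\R^n$ be an open cube of side at most $1$, and
let $A\ge1$ and $0<\eta\le1/2$. Assume that $U\in L^2(Q)$ satisfies
\begin{gather}
\int_{(I\cap(I-r))\times Y}|U(t+r,x)-U(t,x)|^2\,\dd(t,x)\le Ar^{1/2}
\qquad\forall r>0,\label{cond:reg}\\
|\{\zeta\in Q:|U(\zeta)|<3\eta\}|\le A\eta^{2/5}.\label{cond:small}
\end{gather}
Then there is a measurable function $\Theta$ on $Q$, with $|\Theta|\le1$, such
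that
\begin{itemize}
\item[(i)] $\Theta=0$ almost everywhere on $\{|U|<\eta\}$;
\item[(ii)] $\|\Theta-1\|_{L^1(Q)}\lesssim\eta^{1/3}$;
\item[(iii)] $[\Theta e]\lesssim\|e\|_{H^m}$ for all $e\in H^m$ supported in
$Q$.
\end{itemize}
The constants depend only on $n$, $Q$ and $A$.
\end{lemma}

The second lemma solves $Lw=h$ with compact support, up to a regular error,
whenever $[h]$ is finite.

\begin{lemma}\label{lem:parametrix}
Let $Q'\subset Q''$ be concentric open cubes of side at most $1$, with
$d=\operatorname{dist}(Q',\partial Q'')>0$. Let $h\in L^\infty$ vanish outside
$Q'$ and satisfy $[h]<\infty$. Then there are $w$ and $e$, compactly supported
in $Q''$, such that $Lw=h+e$ and
\begin{align*}
\|w\|_{L^\infty}&\lesssim\|h\|_{L^\infty},&
\|\partial_tw\|_{L^2}&\lesssim d^{-1}\|h\|_{L^\infty},\\
\|e\|_{H^{-\nu}}&\lesssim d^{-N}\|h\|_{L^1},&
\|e\|_{H^m}&\lesssim d^{-N}\big(\|h\|_{L^2}+[h]\big).
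\end{align*}
The exponent $N$ and the constants depend only on $n$.
\end{lemma}

\subsection{The construction of the potentials}
Theorem~\ref{th:no} is trivial for $f=0$, so we assume that $f\neq0$.

\medskip\noindent\emph{Step 1: a family of backgrounds.}
Given $V_0\in C_c^\infty((0,T/2)\times\R^n)$ and $c\in\C$, let $u_c$ solve
\eqref{pb:IVP} with potential $cV_0$. Iterating \eqref{id:Duhamel} shows that
$c\mapsto u_c\in C([0,T];L^2(\R^n))$ is entire. For $t>T/2$ we have
$u_c=u_0+\Psi_c$, where
\[
\Psi_c(\zeta)=-ic\int_\Sigma\Gamma(\zeta-\zeta')(V_0u_c)(\zeta')\,\dd\zeta',
\qquad\Gamma(t,x)=(4\pi it)^{-n/2}e^{i|x|^2/(4t)} .
\]
In that region $\Psi_c(\zeta)$ is smooth in $(c,\zeta)$ and holomorphic in $c$.
Put $\zeta_0=(3T/4,0)$. Since $\Gamma$ has no zeros and $\|u_0(t)\|=\|f\|>0$,
we can choose $V_0$ so that $\partial_c\Psi_c(\zeta_0)=1$ at $c=0$.

By continuity, there are $r_0>0$ and an open cube $Q$ of side at most $1$, with
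$\zeta_0\in Q$ and $\overline Q\subset(T/2,T)\times\R^n$, such that
$|\partial_c\Psi_c-1|\le1/2$ on $Q$ for $|c|\le r_0$. Hence
\begin{equation}\label{in:bilip}
\tfrac12|c-c'|\le|u_c(\zeta)-u_{c'}(\zeta)|\le\tfrac32|c-c'|
\qquad\text{for }\zeta\in Q,\ |c|,|c'|\le r_0 .
\end{equation}
Moreover, the functions $u_c$ with $|c|\le r_0$ satisfy \eqref{cond:reg} with a
common constant. For $\Psi_c$ this follows from smoothness. For $u_0$ it
follows from \eqref{in:smoothing} with $\kappa=-1/2$, because
$\|(e^{ir\Delta}-1)f\|_{H^{-1/2}(\R^n)}\le2r^{1/4}\|f\|$.

The parameter $c$ serves to secure \eqref{cond:small}. Let $W$ be measurable on
$Q$, and let $D\subset\{|c|\le r_0\}$ be a disc of radius $\eta^{4/5}/12$. By
\eqref{in:bilip}, for each $\zeta\in Q$ the set
$\{c\in D:|u_c(\zeta)+W(\zeta)|<3\eta\}$ has diameter at most $12\eta$, and so
area at most $\pi(12\eta)^2$. By Fubini's theorem, there is $c\in D$ such that
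\begin{equation}\label{in:average}
|\{\zeta\in Q:|u_c(\zeta)+W(\zeta)|<3\eta\}|\le12^4\eta^{2/5}.
\end{equation}

\medskip\noindent\emph{Step 2: the iteration.}
For $k\ge0$, let $Q_k$ be the cube $Q$ dilated about its centre by the factor
$2^{-1}-2^{-k-2}$. For a small $\eta_0>0$ and $k\ge-1$, set
\[
\eta_k=\eta_0^{(5/4)^k},\qquad\varepsilon_k=\eta_k^{6/5}.
\]
We require that $\eta_{-1}\le\min(r_0,1/16)$, so that $\eta_{k+1}\le\eta_k/2$.
No constant below depends on $k$ or $\eta_0$. Fix a non-zero
$\psi\in C_c^\infty(Q_0)$ such that $\|\partial_t\psi\|_{L^2}$,
$\|L\psi\|_{L^\infty}$ and $\|L\psi\|_{H^m}$ are at most $1$. Note that
$L\psi\ne0$. Put $c_{-1}=0$, $W_0=\varepsilon_0\psi$ and $e_0=LW_0$.

We construct inductively numbers $c_k$ and bounded functions $W_k$, $e_k$,
$F_k$, compactly supported in $Q_k$, such that
\begin{equation}\label{cond:induction}
\begin{gathered}
LW_k=\sum_{j<k}F_j+e_k,\qquad\|\partial_tW_k\|_{L^2}\le2-2^{-k},\\
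\|e_k\|_{L^\infty}\le\varepsilon_k,\qquad\|e_k\|_{H^m}\le B^{k^2},
\end{gathered}
\end{equation}
where $B\ge1$ is a constant fixed below. This holds for $k=0$.

Assume that $c_{k-1}$, $W_k$ and $e_k$ have been constructed. Apply
\eqref{in:average} with $W=W_k$ and $\eta=\eta_k$ to the disc centred at
$c_{k-1}$. This disc has radius $\eta_{k-1}/12$, and it lies in
$\{|c|\le\eta_{-1}/6\}$ because $\sum_{j\ge-1}\eta_j\le2\eta_{-1}$. We obtain
$c_k$ with $|c_k-c_{k-1}|\le\eta_{k-1}/12$ such that $U=u_{c_k}+W_k$ satisfies
\eqref{cond:reg} and \eqref{cond:small}, with $\eta=\eta_k$ and a fixed $A$.
Let $\Theta_k$ be given by Lemma~\ref{lem:cutoff}, and set
\[
F_k=\Theta_ke_k,\qquad h_k=F_k-e_k .
\]
Then
\begin{equation}\label{in:Fk}
|F_k|\le\varepsilon_k,\qquad\text{and}\qquad|u_{c_k}+W_k|\ge\eta_k
\quad\text{a.e.\ on }\{F_k\ne0\},
\end{equation}
while
\begin{equation}\label{in:hk}
\|h_k\|_{L^\infty}\le2\varepsilon_k,\qquad
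\|h_k\|_{L^1}\lesssim\varepsilon_k\eta_k^{1/3},\qquad
\|h_k\|_{L^2}+[h_k]\lesssim\|e_k\|_{H^m}.
\end{equation}
Apply Lemma~\ref{lem:parametrix} to $h_k$ with the cubes $Q_k\subset Q_{k+1}$,
for which $d$ is comparable to $2^{-k}$. We get $w_k$ and $e_{k+1}$ with
$Lw_k=h_k+e_{k+1}$. If $B$ is a large enough constant, then
\begin{align*}
\|w_k\|_{L^\infty}&\le B\varepsilon_k,&
\|\partial_tw_k\|_{L^2}&\le B^{k+1}\varepsilon_k,\\
\|e_{k+1}\|_{H^{-\nu}}&\le B^{k+1}\eta_k^{23/15},&
\|e_{k+1}\|_{H^m}&\le B^{k+1}\|e_k\|_{H^m}\le B^{(k+1)^2}.
\end{align*}
The function $W_{k+1}=W_k+w_k$ satisfies the equation in
\eqref{cond:induction}. By the Sobolev embedding and interpolation,
\[
\|e_{k+1}\|_{L^\infty}\lesssim\|e_{k+1}\|_{H^\nu}
\le\|e_{k+1}\|_{H^{-\nu}}^{99/100}\|e_{k+1}\|_{H^m}^{1/100}
\le B^{(k+1)^2}\eta_k^{9/500}\,\varepsilon_{k+1},
\]
since $\frac{23}{15}\cdot\frac{99}{100}=\frac32+\frac9{500}$ and
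$\varepsilon_{k+1}=\eta_k^{3/2}$. Both $\sup_kB^{(k+1)^2}\eta_k^{9/500}$ and
$\sup_k(2B)^{k+1}\varepsilon_k$ tend to $0$ as $\eta_0\to0$. Hence, if $\eta_0$
is small enough, independently of $k$, then \eqref{cond:induction} holds for
$k+1$.

\medskip\noindent\emph{Step 3: the limit.}
Set $c=\lim c_k$, $W=\lim W_k$ and $F=\sum F_k$. The last two converge
uniformly, they have compact support in $Q$, and $LW=F$. We have
$|c-c_k|\le\eta_k/6$, so that $|u_c-u_{c_k}|\le\eta_k/4$ on $Q$ by
\eqref{in:bilip}. For small $\eta_0$ we also have
$|W-W_k|\le2B\varepsilon_k\le\eta_k/4$. By \eqref{in:Fk}, it follows that
$|u_c+W|\ge\eta_k/2$ almost everywhere on $\{F_k\neq0\}$. Therefore
\[
|F|\le2\Big(\sum_{k\ge0}\eta_k^{1/5}\Big)|u_c+W|\qquad\text{a.e.\ in }\Sigma .
\]
Define $V=F/(u_c+W)$ where $F\ne0$, and $V=0$ elsewhere. By \eqref{in:Fk} and
\eqref{in:hk},
\[
\|F\|_{L^1}\ge\varepsilon_0\|L\psi\|_{L^1}-C\varepsilon_0\eta_0^{1/3}
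-2\varepsilon_0^{5/4},
\]
which is positive for small $\eta_0$. Thus $V\ne0$.

The potentials $V_1=cV_0$ and $V_2=cV_0+V$ are distinct and compactly supported
in $\Sigma$, and their $L^\infty$ norms tend to $0$ with $\eta_0$. Since $W$
has compact support and $LW\in L^2$, Duhamel's formula shows that
$W\in C([0,T];L^2(\R^n))$, with $W(0)=W(T)=0$. As $V_0W=0$,
\[
L(u_c+W)=cV_0u_c+F=V_2(u_c+W).
\]
So $u_c+W$ solves \eqref{pb:IVP} with potential $V_2$, and
$\U^2_Tf=u_c(T)=\U_T^1f$. This proves Theorem~\ref{th:no}, subject to the two
lemmas.

\subsection{The cut-off and the parametrix}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
We first cover $\{|U|<\eta\}$ by dyadic time intervals. Divide $I$ into $2^j$
equal open intervals, said to be of generation $j$. Let $U_j(t,x)$ be the mean
of $U(\cdot,x)$ over the one containing $t$. Integrating \eqref{cond:reg} over
$0<r<2^{-j}|I|$, we get $\|U-U_j\|_{L^2(Q)}^2\lesssim2^{-j/2}$. Let $J$ be the
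least integer with $2^{-J}\le\eta^6$, and define
\[
\Omega_J=\{|U_J|<2\eta\},\qquad
\Omega_j=\Big\{|U_j-U_{j-1}|>\frac{\eta}{2(j-J)^2}\Big\}\quad\text{for }j>J .
\]
Put $\Omega=\bigcup_{j\ge J}\Omega_j$. Since $U_j\to U$ almost everywhere, we
have $|U|\ge2\eta-\pi^2\eta/12>\eta$ almost everywhere in $Q\setminus\Omega$.
The set $\Omega_J$ is contained in $\{|U|<3\eta\}\cup\{|U-U_J|>\eta\}$. Thus,
\eqref{cond:small} and Chebyshev's inequality give
\begin{equation}\label{in:Omega}
|\Omega_J|\lesssim\eta^{2/5},\qquad
|\Omega_j|\lesssim\eta\,(j-J)^42^{-(j-J)/2}\quad\text{for }j>J .
\end{equation}

For fixed $x$, the section of $\Omega_j$ is a union of intervals of generation
$j$. Among all these intervals, for $j\ge J$, the maximal ones are disjoint and
their union is the section of $\Omega$. On each maximal interval
$(\alpha,\beta)$ set
\[
\ell(t,x)=\log\big((t-\alpha)(\beta-t)\big)<0,
\]
and let $\ell=0$ in the rest of $\R\times Y$. The integral of $|\ell|^{7/6}$
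over a maximal interval of generation $j$ is $O(j^{7/6}(\beta-\alpha))$. Since
$J\lesssim\log(1/\eta)$, we deduce from \eqref{in:Omega} that
\begin{equation}\label{in:ell}
\|\ell\|_{L^{7/6}}\lesssim\Big(\sum_{j\ge J}j^{7/6}|\Omega_j|\Big)^{6/7}
\lesssim J\eta^{12/35}\lesssim\eta^{1/3}.
\end{equation}
In particular, the set $Y'=\{x\in Y:\int_\R|\ell(t,x)|\,\dd t\le1\}$ satisfies
$|Y\setminus Y'|\lesssim\eta^{1/3}$.

Let $H$ be the Hilbert transform in $t$, with symbol
$-i\operatorname{sgn}\tau$, and let $M=2m+2$. Define
\[
\Phi=\mathbf 1_{Y'}(x)\exp\big(M(\ell+iH\ell)\big),\qquad
\Theta=\Phi-\Phi\mathbf 1_\Omega .
\]
Then $|\Theta|\le|\Phi|\le1$, and (i) holds. Since $|e^v-1|\le|v|$ when
$\operatorname{Re}v\le0$,
\[
\|\Theta-1\|_{L^1(Q)}\le|\Omega|+|Y\setminus Y'|+M\|\ell+iH\ell\|_{L^1(Q)} .
\]
Hence (ii) follows from \eqref{in:Omega}, \eqref{in:ell} and the boundedness of
$H$ in $L^{7/6}$.

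To prove (iii), we treat $\Phi$ and $\Phi\mathbf 1_\Omega$ separately. For
$x\in Y'$, the function $\Phi(\cdot,x)$ is the boundary value of an outer
function in the upper half-plane, bounded by $1$. So multiplication by $\Phi$
preserves the $L^2$ functions with spectrum in $\{\tau\ge-r\}$. If $P_r$ is the
Fourier projection onto $\{\tau<-r\}$, this gives
$\|P_r(\Phi e)\|_{L^2}=\|P_r(\Phi P_re)\|_{L^2}\le\|P_re\|_{L^2}$. Squaring and
integrating against $2mr^{2m-1}\,\dd r$ over $r>0$, we obtain
$[\Phi e]\le[e]\le\|e\|_{H^m}$.

It remains to show that $\Phi\mathbf 1_\Omega$ is of class $C^m$ in $t$, with
derivatives bounded uniformly in $x\in Y'$. Indeed, this implies
\[
[\Phi\mathbf 1_\Omega e]\le\|\partial_t^m(\Phi\mathbf 1_\Omega e)\|_{L^2}
\lesssim\|e\|_{H^m}.
\]
Let $t$ belong to a maximal interval $(\alpha,\beta)$, and put
$d=\min(t-\alpha,\beta-t)$. With a smooth cut-off at scale $d$, write
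$\ell(\cdot,x)=\ell_1+\ell_2$, where $\ell_1$ is supported in $(t-d/2,t+d/2)$
and $\ell_2$ vanishes in $(t-d/4,t+d/4)$. For every $k\ge0$ we have
$\|\ell_1^{(k)}\|_{L^\infty(\R)}\lesssim d^{-k-1}$, and then
\[
|(H\ell_1)^{(k)}(t)|\lesssim d\,\|\ell_1^{(k+1)}\|_{L^\infty(\R)}
\lesssim d^{-k-1}.
\]
Also $|(H\ell_2)^{(k)}(t)|\lesssim d^{-k-1}\|\ell_2\|_{L^1(\R)}\le d^{-k-1}$,
because $x\in Y'$. Thus, for $k\ge1$, the $k$th derivative of $\ell+iH\ell$ at
$t$ is $O(d^{-2k})$. Since $|\Phi(t,x)|\le d^M$, the chain rule gives
\[
|\partial_t^k\Phi(t,x)|\lesssim d^{M-2k}\le d^2\qquad\text{for }0\le k\le m .
\]
Here $d$ is the distance from $t$ to the complement of the section of $\Omega$.
Therefore the extension by zero is of class $C^m$, with uniformly bounded
derivatives.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:parametrix}]
Take a smooth $\theta:\R\to[0,1]$ that vanishes on $[-1/4,1/4]$ and equals $1$
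outside $[-1/2,1/2]$, and set
\[
b(\tau,\xi)=\theta\Big(\frac{\tau+|\xi|^2}{1+|\xi|^2}\Big),\qquad
q(\tau,\xi)=-\frac{b(\tau,\xi)}{\tau+|\xi|^2}.
\]
On the support of $b$ we have $|\tau+|\xi|^2|\gtrsim1+|\tau|+|\xi|^2$, and on
the support of its derivatives we have $|\tau|\lesssim1+|\xi|^2$. Hence
\[
|\partial_\tau^k\partial_\xi^\alpha q(\tau,\xi)|
\lesssim(1+|\tau|^{1/2}+|\xi|)^{-2-2k-|\alpha|}.
\]
By a parabolic dyadic decomposition, the multiplier with symbol $q$ is the
convolution with $E(t,x)=\sum_{j\ge0}2^{jn}\varphi_j(4^jt,2^jx)$, where
$(\varphi_j)$ is bounded in the Schwartz class. In particular $E\in L^1$, $E$
is smooth away from the origin, and each of its derivatives is bounded by a
negative power of $|\zeta|$.

Let $S$ be the multiplier with symbol $1-b$, so that $L(E*h)=h-Sh$. On the
support of $1-b$ we have $\tau+|\xi|^2\le(1+|\xi|^2)/2$, that is,
$|\xi|^2\le1-2\tau$. Therefore $1+|\tau|+|\xi|\lesssim1+\tau_-$ there, and
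\begin{equation}\label{in:S}
\|Sh\|_{H^m}\lesssim\|h\|_{L^2}+[h],\qquad
\|Sh\|_{H^{-\nu}}\le\|h\|_{H^{-\nu}}\lesssim\|h\|_{L^1}.
\end{equation}

Choose $\chi\in C_c^\infty(Q'')$ equal to $1$ within distance $d/2$ of $Q'$,
with derivatives of order $k$ of size $O(d^{-k})$. Set
\[
w=\chi\,(E*h),\qquad e=-\chi\,Sh+(L\chi)(E*h)+2\nabla\chi\cdot\nabla(E*h).
\]
Then $Lw=h+e$. The estimates for $w$ hold because $E\in L^1$ and $\tau q$ is
bounded. The last two terms of $e$ only involve $E$ at distance at least $d/2$
from the origin. Hence their $H^m$ norms are $O(d^{-N}\|h\|_{L^1})$ for some
$N$, and $\|h\|_{L^1}\le\|h\|_{L^2}$. Together with \eqref{in:S}, and after
increasing $N$ if necessary, this gives both estimates for $e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCPZ} M. Ca\~nizares, P. Caro, I. Parissis and T. Zacharopoulos,
\emph{The initial-to-final-state inverse problem with time-independent
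potentials}, arXiv:2503.06205.

\bibitem{CCPZ2} M. Ca\~nizares, P. Caro, I. Parissis and T. Zacharopoulos,
\emph{The initial-to-final-state inverse problem with critically-singular
potentials}, arXiv:2602.12122.

\bibitem{CZ} M. Ca\~nizares and T. Zacharopoulos, \emph{Stability estimates for
the initial-to-final-state inverse problem}, arXiv:2609.00257.

\bibitem{C} L. Carleson, \emph{Sets of uniqueness for functions regular in the
unit circle}, Acta Math. 87 (1952), 325--345.

\bibitem{CR} P. Caro and A. Ruiz, \emph{An inverse problem for data-driven
prediction in quantum mechanics}, arXiv:2302.10553.

\bibitem{CR2} P. Caro and A. Ruiz, \emph{The initial-to-final-state inverse
problem with unbounded potentials and Strichartz estimates}, arXiv:2512.04796.

\bibitem{CS} P. Constantin and J.-C. Saut, \emph{Local smoothing properties of
dispersive equations}, J. Amer. Math. Soc. 1 (1988), 413--439.

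\bibitem{EW} V. Enss and R. Weder, \emph{The geometrical approach to
multidimensional inverse scattering}, J. Math. Phys. 36 (1995), 3902--3921.

\bibitem{FK} A. Feizmohammadi and Y. Kian, \emph{Global recovery of a
time-dependent coefficient for the wave equation from a single measurement},
arXiv:2002.11598.

\bibitem{HLO} T. Helin, M. Lassas and L. Oksanen, \emph{An inverse problem for
the wave equation with one measurement and the pseudorandom source}, Anal. PDE
5 (2012), 887--912.

\bibitem{J} Q. Jia, \emph{Determining potentials from the scattering map of the
time-dependent Schr\"odinger equation}, arXiv:2606.26581.

\bibitem{K} S. V. Khrushchev, \emph{The problem of simultaneous approximation
and of removal of the singularities of Cauchy type integrals}, Trudy Mat. Inst.
Steklov. 130 (1978), 124--195.

\bibitem{LM} A. Limani and B. Malman, \emph{Constructions of some families of
smooth Cauchy transforms}, arXiv:2111.14112.

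\bibitem{S} P. Sj\"olin, \emph{Regularity of solutions to the Schr\"odinger
equation}, Duke Math. J. 55 (1987), 699--715.

\bibitem{V} L. Vega, \emph{Schr\"odinger equations: pointwise convergence to
the initial data}, Proc. Amer. Math. Soc. 102 (1988), 874--878.

\bibitem{W} R. Weder, \emph{Inverse scattering for $N$-body systems with
time-dependent potentials}, in Inverse Problems of Wave Propagation and
Diffraction, Lecture Notes in Physics 486, Springer, 1997.

\end{thebibliography}

\end{document}
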